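# When Is Constrained Rewriting Induction Complete?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhs, Kop and Nishida showed that rewriting induction for Logically Constrained Term Rewriting Systems (LCTRSs) is sound, both for proving and for refuting equations. We determine when the converses hold, without adding any symbol or rule to the system under study. With a rule for case analysis, the calculus is complete for all ground confluent systems with non-recursive constructors *if and only if* the background theory can define the graphs of its own programs. Completeness fails for every system that is not ground confluent, and for some system over every recursive constructor signature. For computable integer theories, the condition on the theory is exactly that multiplication is definable, and we also determine when the original nine inference rules suffice.

## 1. Introduction

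When an inductive proof attempt fails, the user has to decide whether to keep looking for a lemma. A soundness theorem gives no guidance here, because the equation may be true and still have no proof.

This question arises for the method of Fuhs, Kop and Nishida [2017], henceforth FKN. They translate procedural programs to LCTRSs and compare them using nine inference rules, based on the rewriting induction of Reddy [1990]. Their main theorem (Thm. 4.4) consists of two implications. If a derivation eliminates all equations, these are inductive theorems. If the system is confluent and a derivation reaches $\bot$, one of them is not.

*Aims.* Ideally both implications would be equivalences, for the given system and in its own signature. We show that this is false in general and determine the classes of systems for which it is true. For a computable extension of linear integer arithmetic, the answer is as follows (Cor. 7.2).

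| Calculus | Proves every inductive theorem of every ground confluent system exactly when |
|---|---|
| The nine rules, on equations whose variables all occur in the constraint | multiplication is definable and every non-theory sort has one constructor |
| The nine rules and case analysis, on all equations | multiplication is definable and the constructors are non-recursive |

*Contributions over earlier work.* The positive results adapt the relative completeness method of Cook [1978] and Gorelick [1975] to rewriting induction. The main new ingredient is a converse: expressiveness of the theory is also *necessary*. This holds even though lemmas may contain the program's own functions, may relate different runs, and may rely on any true termination statement.

*Structure.* After recalling the calculus (§2), we state the main theorem (§3). We prove it in three parts: soundness and refutation (§4), completeness (§5), and incompleteness (§6). Concrete theories are treated in §7, and related and future work in §§8–9.

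### 1.1 Motivating Example

Let `g` be a terminating function without side effects which returns a bit, and consider:

```c
b1 ^= g(x);  b2 ^= g(x);  b0 ^= g(x);
b1 ^= g(x);  b2 ^= g(x);  b0 ^= g(x);
```

This code leaves the three bits unchanged, whatever `g` computes. Nevertheless, we will see that any proof of this fact by rewriting induction yields a constraint that defines `g`. If `g` tests whether `x` is a square, then no choice of lemmas gives a proof over linear arithmetic. Over the standard integer signature of FKN, a proof exists for every `g`.

## 2. Preliminaries

We follow FKN, including the correction to Expansion in their arXiv version.

### 2.1 Logically Constrained Term Rewriting Systems

A *theory* $\mathcal T$ consists of sorts with non-empty carriers, a constant (a *value*) for each carrier element, and interpreted *calculation symbols*. A *logical term* is built from these symbols and variables. A *constraint* is a logical term of sort $\mathsf{bool}$. A substitution *respects* a constraint if it maps the constraint's variables to values and makes it true.

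The *logical variables* of a rule $\ell\to r\ [\psi]$ are those in $\mathit{Var}(\psi)\cup(\mathit{Var}(r)\setminus \mathit{Var}(\ell))$. The rule permits the step $C[\ell\gamma]\to_{\mathcal R}C[r\gamma]$ if $\gamma$ respects $\psi$ and maps all logical variables to values. The relation $\to_{\mathcal R}$ also contains the *calculations*, given by $h(\vec x)\to y\ [y=h(\vec x)]$ for calculation symbols $h$.

Roots of left-hand sides of $\mathcal R$ are *defined symbols*. Values and the remaining non-theory symbols are *constructors*. A term is *basic* if it is a defined symbol applied to constructor terms.

### 2.2 Restrictions

All LCTRSs in this paper satisfy the four restrictions of FKN (Def. 4.1):

1. The theory contains the boolean connectives, and $=$ and $\ne$ on every theory sort.
2. The system terminates.
3. It is *quasi-reductive*: all ground normal forms are constructor terms.
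4. Every sort has a ground term.

We also assume that there are finitely many rules, non-theory sorts and non-theory symbols, and that logical variables have theory sorts. Finally, as in [Kop and Nishida 2013], no calculation symbol is defined.

The last convention is already needed for soundness. With the rules $\mathsf a\to 0$ and $\mathsf a+y\to 0+y$, the term $x+x$ would be basic. Expansion would then remove $x+x\approx 1\ [x=x]$ and leave no obligation.

It follows that values are the only constructors of theory sort. Otherwise there would be a ground constructor term $a$ for which $a=a$ is irreducible. Hence a term of theory sort without defined symbols is a logical term.

A system is *ground confluent* iff every ground term $t$ has a unique normal form $t{\downarrow}$. In that case, ground terms are convertible iff their normal forms agree.

### 2.3 Equations and Inference Rules

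An *instance* of $s\approx t\ [\varphi]$ is a pair $(s\gamma,t\gamma)$ of ground terms with $\gamma$ respecting $\varphi$. It is a *constructor instance* if $\gamma$ substitutes constructor terms. The equation is an *inductive theorem*, or *valid*, if all constructor instances lie in $\leftrightarrow^*_{\mathcal R}$. By normalizing $\gamma$, the same then holds for all instances. We write $\simeq$ for either orientation.

An equation is *guarded* if all variables of $s$ and $t$ occur in $\varphi$. When these variables have theory sorts, we can guard the equation by adding conjuncts $x=x$, which does not affect validity.

Equations are rewritten as constrained terms, with $\approx$ viewed as a constructor. Under the constraint $\varphi$, a rule $\ell\to r\ [\psi]$ may replace $\ell\theta$ by $r\theta$ if $\varphi\Rightarrow\psi\theta$ is valid and $\theta$ maps the logical variables to values or variables of $\varphi$. Before and after this step, we may pass to a constrained term that represents the same terms, which is written $\sim$.

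**Fact 2.1** (FKN, Thms. 2.19 and 2.20). *Suppose the equation $e$ rewrites to $e'$. Then every instance of $e$ reduces to an instance of $e'$, and every instance of $e'$ is a reduct of an instance of $e$. Each of these reductions is a single step with the same rule and position.*

A proof state consists of a finite set $\mathcal E$ of equations, a set $\mathcal H$ of rules, and a flag, *complete* or *incomplete*. The calculus $\mathsf{RI}$ has the following rules.

- **Simplification** rewrites one side of an equation with $\mathcal R\cup\mathcal H$ or a calculation.
- **Expansion** takes $s\simeq t\ [\varphi]$ with $s|_p$ basic. Consider each rule $\ell\to r\ [\psi]$ of $\mathcal R$ such that $s|_p$ and $\ell$ have an mgu $\eta$ mapping $\mathit{Var}(\varphi)\cup \mathit{Var}(\psi)$ to values and variables. Rewrite $s\eta\approx t\eta\ [\varphi\eta\wedge\psi\eta]$ with this rule at $p$. The results replace the equation. The rule $s\to t\ [\varphi]$ may be added to $\mathcal H$ if $\mathcal R\cup\mathcal H$ remains terminating.
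- **Deletion** removes an equation with identical sides or an unsatisfiable constraint.
- **EQ-deletion** adds $\neg\bigwedge_i s_i=t_i$ to the constraint of $C[\vec s\,]\simeq C[\vec t\,]\ [\varphi]$, where the $s_i,t_i$ are logical terms over $\mathit{Var}(\varphi)$.
- **Constructor** replaces $c(\vec s\,)\approx c(\vec t\,)\ [\varphi]$ by the equations $s_i\approx t_i\ [\varphi]$, for a constructor $c$.
- **Postulate** adds equations and makes the flag incomplete.
- **Generalization** replaces an equation by one representing at least the same pairs of terms, and makes the flag incomplete.
- **Disprove** derives $\bot$ from a complete state containing $s\simeq t\ [\varphi]$ in three cases:
  - $s,t$ are logical terms of theory sort and $\varphi\wedge s\neq t$ is satisfiable;
  - $\varphi$ is satisfiable and the roots of $s,t$ are distinct constructors;
  - $\varphi$ is satisfiable, $s$ is a variable outside $\varphi$ whose sort has at least two constructors, and $t$ is another variable or has a constructor root.
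- **Completeness** turns a derivation from a complete state $(\mathcal E,\mathcal H)$ to an incomplete state $(\mathcal E',\mathcal H')$ with $\mathcal E'\subseteq\mathcal E$ into one step that keeps the flag complete.

The calculus $\mathsf{RI}^+$ has one more rule, of the kind used by Hagens and Kop [2024; 2026a].

- **Case** replaces $s\approx t\ [\varphi]$ by finitely many equations $s\theta_j\approx t\theta_j\ [\varphi\theta_j\wedge\psi_j]$, where each $\theta_j$ maps $\mathit{Var}(\varphi)$ to values and variables. Every constructor instance of the old equation must be an instance of a new one. The flag is unchanged.

Starting from $(\mathcal E,\emptyset,\text{complete})$, a calculus *proves* $\mathcal E$ if it reaches a state without equations, and *refutes* $\mathcal E$ if it reaches $\bot$. It is *complete for* $\mathcal R$ if it proves every finite set of inductive theorems of $\mathcal R$.

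**Lemma 2.2.** *Suppose $s\approx t\ [\varphi]$ is expanded at position $p$ of $s$.*

*(a) Let $(u,w)$ be a constructor instance. Some rule applies to $u$ at $p$. Every such rule gives a step $u\to_{\mathcal R}u'$ at $p$ such that $(u',w)$ is an instance of the equation generated for that rule.*

*(b) Every instance of a new equation is a reduct of an instance of the old one.*

*(c) If the old equation is guarded, the new ones can be chosen guarded.*

*Proof.* For (a), a rule applies by quasi-reductivity. The instantiating and matching substitutions together unify $s|_p$ with $\ell$, and they map $\mathit{Var}(\varphi)\cup \mathit{Var}(\psi)$ to values. So the mgu $\eta$ meets the side condition, and $(u,w)$ is an instance of $s\eta\approx t\eta\ [\varphi\eta\wedge\psi\eta]$. Fact 2.1 now gives (a), and it also gives (b).

For (c), choose $s[r]_p\eta\approx t\eta\ [\varphi\eta\wedge\psi\eta\wedge\bigwedge_y y=y]$, where $y$ ranges over $\mathit{Var}(r)\setminus \mathit{Var}(\ell)$. ∎

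## 3. The Main Theorem

A *constructor signature* is a finite collection of inhabited non-theory sorts with their constructors. It is *recursive* if some ground constructor term has a proper subterm of its own sort. A *record sort* is a non-theory sort with exactly one constructor. Arrays are values in FKN, so the signatures produced by their translation are non-recursive.

A *shape* is a linear constructor term without values whose variables have theory sorts. Up to renaming, every ground constructor term arises from exactly one shape by substituting values. In a non-recursive signature, every sort has finitely many shapes.

**Definition 3.1.** A relation on values is *definable* if it has the form $\{\vec v\mid\exists\vec w\ \varphi(\vec v,\vec w)\}$ for a constraint $\varphi$.

Let $\mathcal R$ be ground confluent. Let $\ell(\vec x)=f(p_1,\dots,p_n)$, with $f$ defined and the $p_i$ variable-disjoint shapes, and let $q(\vec y)$ be a shape of the same sort as $\ell$. Put
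$$G_{\ell,q}=\{(\vec v,\vec w)\mid \ell(\vec v){\downarrow}=q(\vec w)\}.$$
The theory $\mathcal T$ is *expressive* if all these relations are definable, for all ground confluent LCTRSs over $\mathcal T$ with non-recursive constructors.

The next definition captures how translated programs use $\mathsf{return}$ and $\mathsf{error}$.

**Definition 3.2.** Let $\mathcal R$ be ground confluent, and designate one *main* constructor for every non-theory sort.

- A ground term is *regular* if its normal form consists of values and main constructors.
- $\mathcal R$ *propagates errors* if, for every defined symbol $h$ occurring in a right-hand side, regularity of a ground basic term $h(\vec a)$ implies regularity of all $a_i$.
- A guarded equation is *error-free* if all subterms of all its instances are regular.

If all non-theory sorts are record sorts, the last two conditions always hold.

**Theorem 3.3.** *Let $\mathcal T$ be any theory. Every set of equations proved by $\mathsf{RI}^+$ is valid. Moreover:*

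1. *For ground confluent $\mathcal R$, the calculus $\mathsf{RI}^+$ refutes $\mathcal E$ iff $\mathcal E$ is not valid. For guarded equations, the same holds for $\mathsf{RI}$.*
2. *If $\mathsf{RI}^+$ is complete for $\mathcal R$, then $\mathcal R$ is ground confluent.*
3. *$\mathsf{RI}^+$ is complete for all ground confluent LCTRSs over $\mathcal T$ with non-recursive constructors **if and only if** $\mathcal T$ is expressive.*
4. *If $\mathcal T$ is expressive and such an LCTRS propagates errors, then $\mathsf{RI}$ proves all its guarded, error-free inductive theorems.*
5. *Over every recursive constructor signature, extended by two record sorts, there is a ground confluent LCTRS for which $\mathsf{RI}^+$ is incomplete.*
6. *Suppose $\mathcal T$ contains the integers with $+,-,\le$. Take any constructor signature in which some sort has at least two constructors. Over its extension by two record sorts, there is a ground confluent LCTRS with a guarded inductive theorem that $\mathsf{RI}$ cannot prove.*

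## 4. Soundness and Refutation

### 4.1 An Induction Principle for Derivations

We generalize the usual minimal-counterexample proof of soundness. This form will also let us transport properties that are not transitive.

Consider a derivation from $(\mathcal E_0,\emptyset)$ to $(\mathcal E_n,\mathcal H)$. Replace all Completeness steps by the derivations they abbreviate, and ignore the flags. Let $\mathcal F=\bigcup_i\mathcal E_i$, a finite set. Let $I$ consist of the instances of equations in $\mathcal F$, in both orientations.

**Lemma 4.1.** *Let $P$ be a symmetric relation on ground terms containing the instances of $\mathcal E_n$. Suppose that a pair $(s,t)\in I$ belongs to $P$ in each of the following situations.*

- *(P1) The terms $s$ and $t$ have a common reduct by calculations.*
- *(P2) The pair is an instance $(s_0\gamma,t_0\gamma)$ of some $s_0\simeq t_0\ [\varphi]\in\mathcal F$, and $P(s_0\delta,t_0\delta)$ holds for a pointwise normal form $\delta$ of $\gamma$.*
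- *(P3) $P(s',t)$ holds, where either $s\to_{\mathcal R}s'$, or $s=C[u]$ and $s'=C[u']$ with $u$ reducible by $\to_{\mathcal R}$ and $(u,u')\in I\cap P$.*
- *(P4) We have $s=c(\vec s\,)$ and $t=c(\vec t\,)$ for a constructor $c$, and $P(s_i,t_i)$ holds for all $i$.*

*Then $I\subseteq P$.*

*Proof.* Let $>$ be the transitive closure of the union of $\to_{\mathcal R\cup\mathcal H}$ and the proper superterm relation. It is well founded, because $\to_{\mathcal R\cup\mathcal H}$ terminates and is closed under contexts. We compare pairs as multisets.

Suppose $(s,t)\in I\setminus P$ is minimal. Let $i$ be maximal such that this pair, in some orientation, is an instance of an equation $e\in\mathcal E_i$. Then $i<n$, and the next step removes $e$. The instance is a constructor instance, since otherwise normalizing its substitution gives a smaller pair in $I$, and (P2) applies.

We distinguish cases on the next step.

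- Generalization and Case contradict the maximality of $i$.
- Deletion gives (P1).
- EQ-deletion either gives (P1) or keeps the instance, contradicting maximality.
- Constructor gives smaller pairs in $I$, so (P4) applies.
- Expansion, and Simplification with $\to_{\mathcal R}$, reduce one side to give a smaller pair in $I$ (Lemma 2.2 and Fact 2.1). So (P3) applies.

It remains to consider Simplification with a rule $\ell\to r\ [\psi]$ of $\mathcal H$. By symmetry, let $s=C[\ell\gamma]$ and $s'=C[r\gamma]$ with $(s',t)\in I$. Minimality gives $P(s',t)$.

The equation $\ell\simeq r\ [\psi]$ was expanded in $\ell$ earlier. In particular $\ell\gamma$ contains a defined symbol, so it is reducible. Let $\delta$ be a normal form of $\gamma$. Lemma 2.2 gives $\ell\delta\to_{\mathcal R}w$ with $(w,r\delta)\in I$. Since $s>w$ and $s>r\delta$, minimality gives $P(w,r\delta)$.

Now (P3) yields $P(\ell\delta,r\delta)$, and (P2) yields $P(\ell\gamma,r\gamma)$. A second use of (P3) yields $P(s,t)$, a contradiction. ∎

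Taking convertibility for $P$ gives the following, and with it the first claim of Thm. 3.3.

**Corollary 4.2.** *If $\mathcal E_n$ is valid, then so are all equations in $\mathcal F$, including those oriented in $\mathcal H$.*

*Proof of Thm. 3.3(2).* If $\mathcal R$ is not ground confluent, some ground term has distinct normal forms $a,b$. Then $a\approx b\ [\mathsf{true}]$ is valid. Let $P(s,t)$ say that $s$ and $t$ are not two distinct normal forms.

Conditions (P1) and (P4) are immediate. In (P3), $s$ is reducible. In (P2), normalization changes neither side if both are normal forms. By Lemma 4.1, the pair $(a,b)$ is therefore not an instance of any provable equation. ∎

### 4.2 Refutation

*Proof of Thm. 3.3(1).* Suppose a valid set $\mathcal E$ is refuted. No rule leads from an incomplete state to a complete one, so all states of the outer derivation are complete. We show by induction that their equations are valid. By Cor. 4.2, their induction rules are then valid too.

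Deletion, EQ-deletion, Case and Completeness introduce no new instances. Simplification and Expansion preserve validity by Fact 2.1 and Lemma 2.2(b). Constructor preserves it because normal forms are unique. However, each case of Disprove supplies an instance whose sides have different normal forms, a contradiction.

Conversely, let some equation have a constructor instance with different normal forms. If the equation is not guarded, use Case to add this instance as a ground equation, keeping the original. So we may assume that the equation is guarded. We use induction on the offending instance, ordered by reduction and subterms.

Suppose a side contains a defined or calculation symbol, and take an innermost one. Expand it if it is defined, without adding a rule. Otherwise simplify it by a calculation. Either step gives a guarded equation with a smaller offending instance.

Otherwise both sides are constructor terms. If they have a theory sort, Disprove applies. If not, neither side is a variable. Then Disprove applies if the roots differ, and Constructor gives a smaller offending instance if they agree. ∎

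## 5. Completeness

We postulate the input-output relation of every defined symbol, as in Gorelick's most general formulas. The resulting induction rules only abbreviate reductions of $\mathcal R$, so they need no new termination argument.

*Proof of Thm. 3.3(3), "if".* Let $\mathcal E$ be valid.

*Step 1: guarding.* Use Case to substitute shapes, in all possible ways, for the variables outside the constraints. Add $x=x$ for each new variable. All equations are now guarded and valid.

*Step 2: induction rules.* For each pair $\ell,q$ of Def. 3.1, choose a constraint $\chi_{\ell,q}(\vec x,\vec y,\vec z)$ which contains all of $\vec x,\vec y$ and defines $G_{\ell,q}$ with witnesses $\vec z$. Postulate the finitely many valid equations
$$\ell(\vec x)\approx q(\vec y)\ [\chi_{\ell,q}].\tag{L}$$
Expand each at the root of its left-hand side, adding it to $\mathcal H$.

These additions are allowed. Every $\mathcal H$-step replaces a ground basic term by its normal form, so ${\to_{\mathcal R\cup\mathcal H}}\subseteq{\to_{\mathcal R}^+}$. By Lemma 2.2, all pending equations are again guarded and valid.

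*Step 3: evaluation.* We eliminate any guarded, valid equation $s\approx t\ [\varphi]$, by induction on the number of defined and calculation symbols in $s,t$. If $\varphi$ is unsatisfiable, use Deletion. Otherwise there are three cases, and in the first two we consider an innermost such symbol.

(i) It is a calculation symbol, in a subterm $h(\vec e\,)$. The $e_i$ are values or variables of $\varphi$. Add $y=h(\vec e\,)$ to the constraint for a fresh $y$, which is a $\sim$-step, and simplify the subterm to $y$.

(ii) It is defined. Its subterm is $\ell(\vec e\,)$ for some $\ell$ as above, where the $e_i$ are values or variables of $\varphi$. Use Case to split the constraint into
$$\varphi\wedge\chi_{\ell,q}(\vec e,\vec y,\vec z),$$
with one case for each shape $q$ and with $\vec y,\vec z$ fresh. The cases are exhaustive, because every instance of the subterm has a normal form of some shape. In the case for $q$, simplify $\ell(\vec e\,)$ to $q(\vec y)$ with the rule (L).

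In (i) and (ii), the new equations are guarded and valid, and the induction hypothesis applies.

(iii) Both sides are constructor terms. By validity and ground confluence, the two sides of every instance are identical. As there is an instance, $s=q(\vec e\,)$ and $t=q(\vec e\,')$ for a common shape $q$. Moreover $\varphi$ implies $\bigwedge_i e_i=e_i'$. EQ-deletion followed by Deletion removes the equation. ∎

*Proof of Thm. 3.3(4).* Every sort has at most one shape built from main constructors. We call it the *main shape*. Skip Step 1, and use only main shapes in Step 2.

We first check that the equations produced in Step 2 are error-free. Consider an instance $(r\sigma,q(\vec w))$, where $r$ is a right-hand side of $\mathcal R$. The term $r\sigma$ is regular, since its normal form is $q(\vec w)$. Regularity passes from each symbol of $r$ to its arguments:

- for defined symbols, by error propagation;
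- for constructors, by definition;
- for calculation symbols, because all ground terms of theory sort are regular.

Also, $\sigma$ substitutes only terms built from values and main constructors. So all subterms of the instance are regular.

Step 3 preserves error-freeness, since on instances it replaces subterms by their normal forms. In case (ii), the arguments therefore have main shapes, and every instance of $\ell(\vec e\,)$ evaluates to the main shape $q$. Adding $\chi_{\ell,q}(\vec e,\vec y,\vec z)$ to the constraint is then a $\sim$-step. It is part of Simplification, so Case is not needed. ∎

## 6. Incompleteness

We build our counterexamples in *layers*. A layer adds new sorts, symbols whose output sorts are new, and rules with basic left-hand sides. It does so in such a way that each new ground basic term has exactly one reduct.

A layer preserves quasi-reductivity. If the result terminates, it also preserves ground confluence. Indeed, innermost evaluation then has a unique result, and no step changes that result. For a new rule, both $\ell\gamma$ and $r\gamma$ evaluate like $r\delta$, where $\delta$ is obtained by evaluating $\gamma$.

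### 6.1 Extracting a Definition from a Proof

Let $\mathcal R$ be ground confluent. A *shielded test* is a defined symbol $\mathsf g:[\iota_1\times\dots\times\iota_n]\Rightarrow\beta$ such that:

- the only constructor of $\beta$ is $\mathsf{ans}:[\mathsf{bool}]\Rightarrow\beta$;
- no term of sort $\mathsf{bool},\iota_1,\dots,\iota_n$ contains a defined symbol.

Let $G$ be the set of tuples $\vec a$ of ground constructor terms with $\mathsf g(\vec a){\downarrow}=\mathsf{ans}(\mathsf{true})$.

We obtain $\mathcal R^{\mathsf g}$ by adding the program of §1.1 as a layer. It has a new sort $\tau$ and symbols
$$\mathsf u_1,\dots,\mathsf u_7:[\iota_1\times\dots\times\iota_n\times\mathsf{bool}^3\times\beta]\Rightarrow\tau,$$
of which $\mathsf u_7$ is a constructor. For $1\le k\le6$, it has the rule
$$\mathsf u_k(\vec x,b_0,b_1,b_2,\mathsf{ans}(c))\to \mathsf u_{k+1}(\vec x,b_0',b_1',b_2',\mathsf g(\vec x)).$$
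Here $b_j'$ is the term $b_j\ne c$ if $j\equiv k \pmod 3$, and $b_j$ otherwise. The new symbols occur only at the root and allow at most six root steps, so $\mathcal R^{\mathsf g}$ terminates.

Each bit is combined twice with the same answer. Hence
$$\mathsf u_1(\vec x,\vec b,\mathsf g(\vec x))\approx \mathsf u_7(\vec x,\vec b,\mathsf g(\vec x))\tag{X}$$
is valid. As its constraint we take the conjunction of $z=z$ over its variables $z$ of theory sort.

A *pattern set* is given by terms $s_1,\dots,s_n$ without defined symbols and a constraint $\psi$. It consists of all tuples $((s_1\gamma){\downarrow},\dots,(s_n\gamma){\downarrow})$, where $\gamma$ respects $\psi$ and instantiates the variables by ground constructor terms.

**Lemma 6.1.** *If $\mathsf{RI}^+$ proves (X) in $\mathcal R^{\mathsf g}$, then $G$ is a finite union of pattern sets.*

*Proof.* Fix a proof, with $\mathcal F$ and $I$ as in §4.1. All equations in $\mathcal F$ are valid by Cor. 4.2. We say that a ground term $\mathsf u_k(\vec t,\vec b,w)$ has *phase* $k$ and *key* $\vec t{\downarrow}$. Convertible terms have the same key.

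First consider a valid equation of sort $\tau$ with a satisfiable constraint. If one side is a variable, the other side is that same variable. Otherwise the variable would occur nowhere else in the equation, and we could change its value to violate validity.

Next consider two convertible terms with ground constructor arguments,
$$\mathsf u_k(\vec a,\vec b,w)\qquad\text{and}\qquad \mathsf u_{k+2}(\vec a,\vec b',w'),$$
and let $j=(k+1)\bmod3$. Neither $w$ nor $w'$ affects bit $j$. During evaluation, the first term combines bit $j$ with the answer of $\mathsf g(\vec a)$ exactly once more than the second does, namely in phase $k+1$. Since the normal forms agree,
$$\vec a\in G\iff b_j\ne b_j'.\tag{1}$$

For each equation in $\mathcal F$ of the form
$$\mathsf u_k(\vec s,\vec b,w)\simeq\mathsf u_{k+2}(\vec t,\vec b',w')\ [\varphi],$$
take the pattern set given by $\vec s$ and $\varphi\wedge b_j\ne b_j'$, again with $j=(k+1)\bmod 3$. This is well defined: by shielding, $\vec s$ has no defined symbols and $b_j,b_j'$ are logical terms. By (1), each of these finitely many sets is contained in $G$.

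Suppose that some $\vec a\in G$ lies in none of them. Then:

> (2) No pair in $I$ with key $\vec a$ has phases that differ by exactly 2.

Indeed, such a pair would be an instance of an equation of the displayed form. Normalizing its substitution and applying (1) would put $\vec a$ in the corresponding pattern set.

Let $P(s,t)$ say that, if $s$ and $t$ both have sort $\tau$ and key $\vec a$, their phases differ by at most 1. We check the conditions of Lemma 4.1.

In (P1) and (P4), the phases are equal. In (P2), either both sides of the equation are the same variable, or normalization changes neither phases nor keys.

In (P3), $s'$ has the same key as $s$, and their phases differ by at most 1. For an $\mathcal R$-step this follows from the rules. A replacement below the root keeps the phase, and a replacement at the root uses a pair in $P$. As $P(s',t)$ holds, the phases of $s$ and $t$ differ by at most 2. By (2), they differ by at most 1.

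Thus $I\subseteq P$. But (X) has an instance with key $\vec a$ and phases 1 and 7, a contradiction. ∎

### 6.2 Expressiveness Is Necessary

*Proof of Thm. 3.3(3), "only if".* Let $\mathcal R$ be ground confluent with non-recursive constructors, and fix $\ell,q$. We construct a shielded test for $G_{\ell,q}$.

Let $K$ be the finite set of calculation symbols in the left- and right-hand sides of $\mathcal R$. Make a fresh non-theory copy $\hat\iota$ of every sort used by $K$ or by the non-theory symbols. For each copied theory sort, add a constructor $\mathsf{box}:[\iota]\Rightarrow\hat\iota$. Copy the non-theory symbols and the symbols in $K$ to the new sorts.

The system $\hat{\mathcal R}$ has the theory, the boxes and the copies as its signature. Its rules come from those of $\mathcal R$ and the calculation rules for $K$. On both sides of each rule:

- replace non-value symbols and non-logical variables by their copies;
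- wrap values and logical variables in $\mathsf{box}$.

The constraints stay the same. We write $\hat t$ for the corresponding translation of a term $t$, boxing all variables when $t$ is $\ell$ or a shape.

Erasing hats and boxes maps each $\hat{\mathcal R}$-step to an $\mathcal R$-step, so $\hat{\mathcal R}$ terminates. Conversely, if $\hat t$ is ground, every step from $t$ lifts to $\hat t$.

In a ground normal form of a copied sort, all boxes contain values. It is therefore $\hat a$ for an $\mathcal R$-normal form $a$, which proves quasi-reductivity. Erasure shows that normal forms are unique, and that $\hat t{\downarrow}=\widehat{t{\downarrow}}$.

Now add a layer with the sort $\beta$ and the rules
$$\begin{aligned}
\mathsf g(\vec x,\vec y)&\to\mathsf{test}(\vec y,\hat\ell(\vec x)),\\
\mathsf{test}(\vec y,\hat q(\vec z))&\to\mathsf{ans}(\textstyle\bigwedge_i y_i=z_i),\\
\mathsf{test}(\vec y,\hat p(\vec z))&\to\mathsf{ans}(\mathsf{false})\qquad\text{for every other shape }p\text{ of this sort}.
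\end{aligned}$$
The new symbols occur only at the root and allow at most two root steps, so the result terminates. Only theory symbols have theory output sorts. Hence $\mathsf g$ is a shielded test, with $G=G_{\ell,q}$.

After adding the layer of §6.1, the constructors are still non-recursive. By assumption (X) is provable, so $G_{\ell,q}$ is a finite union of pattern sets. On theory sorts, a pattern set is defined by $\psi\wedge\bigwedge_i x_i=s_i$ for fresh $x_i$. A disjunction of these constraints defines $G_{\ell,q}$. ∎

If $\mathcal R$ has no non-theory sorts, this construction uses only record sorts. The equation (X) is guarded in any case. We use both facts in §7.

### 6.3 Recursive Constructors

Here even a parity test is beyond the reach of pattern sets.

*Proof of Thm. 3.3(5).* Choose a ground constructor term $D[a]$, where $D\neq\Box$ and $a$ has the same sort as $D[a]$. Let the path to the hole of $D$ pass through constructors $c_0,\dots,c_{d-1}$, at argument positions $i_0,\dots,i_{d-1}$. Extend both sequences periodically.

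Add a layer with the sort $\beta$ and symbols $\mathsf g_0,\dots,\mathsf g_{2d-1}$, with rules
$$\mathsf g_k(c_k(\vec z))\to\mathsf g_{(k+1)\bmod 2d}(z_{i_k}).$$
For every other constructor $c$ of the same sort, let $\mathsf g_k(c(\vec z))$ reduce to $\mathsf{ans}(\mathsf{true})$ if $k<d$, and to $\mathsf{ans}(\mathsf{false})$ otherwise. Each recursive step shortens the argument, so the system terminates.

The symbol $\mathsf g_0$ is a shielded test, and it gives opposite answers on $D[t]$ and $t$. So $G$ contains $D^n[a]$ for all $n$ of one parity, and for no other $n$.

Suppose (X) is provable. By Lemma 6.1, some pattern set $X\subseteq G$, given by $s$ and $\psi$, contains $D^n[a]=(s\gamma){\downarrow}$ for an $n$ greater than the depth of $s$. Then $s$ has a variable $z$ at some position $\pi$ on the path to the hole of $D^n$. Its sort is not a theory sort, so $z$ does not occur in $\psi$.

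Change $\gamma(z)$ to $D^{n+1}[a]|_\pi$. The resulting element of $X$ agrees with $D^{n+1}[a]$ on the path to $\pi$ and in the subterm at $\pi$. It therefore gets the same answer as $D^{n+1}[a]$ and lies outside $G$, a contradiction. ∎

### 6.4 Case Analysis Is Necessary

*Proof of Thm. 3.3(6).* Let $a,b$ be ground constructor terms of a non-theory sort $\sigma$ with different roots. Add record sorts $\rho,\omega$ with constructors $\mathsf{ret}:[\sigma\times\mathsf{int}]\Rightarrow\rho$ and $\mathsf{out}:[\mathsf{int}]\Rightarrow\omega$, and the rules
$$\begin{aligned}
\mathsf f(n)&\to\mathsf{ret}(a,0)&&[n=0]\\
\mathsf f(n)&\to\mathsf{ret}(b,0)&&[n<0]\\
\mathsf f(n)&\to\mathsf u(\mathsf f(m))&&[n>0\wedge m=n-2]\\
\mathsf u(\mathsf{ret}(z,k))&\to\mathsf{ret}(z,k+1)\\
\mathsf v(\mathsf{ret}(c(\vec z),k))&\to\mathsf{out}(k+k)&&\text{if $c$ is the root of $a$}\\
\mathsf v(\mathsf{ret}(c(\vec z),k))&\to\mathsf{out}(k+k-1)&&\text{for the other constructors $c$ of $\sigma$.}
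\end{aligned}$$
A term contains at most one $\mathsf f$, which admits only finitely many steps. The other rules each remove a $\mathsf u$ or a $\mathsf v$. So this layer terminates.

The term $V_{j,m}=\mathsf v(\mathsf u^j(\mathsf f(m)))$ has normal form $\mathsf{out}(2j+\max(m,-1))$. Hence $\mathsf v(\mathsf f(n))\approx\mathsf{out}(n)\ [n\ge0]$ is valid. Suppose $\mathsf{RI}$ proves it. All equations in the proof are then valid. We need one observation.

> (3) If a valid equation with a satisfiable constraint contains a variable $z$ of sort $\rho$ or $\omega$, then its sides are identical.

Indeed, a side containing $z$ is $z$, $\mathsf u^i(z)$ or $\mathsf v(\mathsf u^i(z))$, and its normal form depends on $z$. So the other side contains $z$ as well, and comparing normal forms shows that the exponents agree.

Call an equation *$j$-hard* if, in one of its orientations, it has an instance $(V_{j,m},w)$ for every $m\ge0$, with $w$ rooted by $\mathsf{out}$. By (3), a $j$-hard equation in the proof has the form
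$$\mathsf v(\mathsf u^j(\mathsf f(x)))\simeq\mathsf{out}(e)\ [\varphi].$$
The goal is 0-hard, so there is a largest $j$ for which a $j$-hard equation occurs.

No $j$-hard equation is ever expanded. Its only basic subterm is $\mathsf f(x)$, and by Lemma 2.2(a) the third rule would generate a $(j+1)$-hard equation.

Consider the step after which no $j$-hard equation occurs any more. Deletion, EQ-deletion and Constructor do not apply to such an equation. Generalization preserves $j$-hardness, and so does Simplification within $\mathsf{out}(e)$. So the step is a Simplification that rewrites all $V_{j,m}$, $m\ge0$, at one position with one rule $\ell\to r\ [\psi]$.

No rule of $\mathcal R$ and no calculation applies to both $V_{j,0}$ and $V_{j,1}$. So the rule is in $\mathcal H$, and it is valid. Termination gives $\ell\ne r$, so by (3) it has no variable of sort $\rho$ or $\omega$.

It follows that $\ell$ contains $\mathsf f$, and that all variables of the rule are instantiated by values. Thus $V_{j,m}\to C[r]\gamma_m$ for a fixed context $C$ and substitutions $\gamma_m$ into values. The normal form is still $\mathsf{out}(2j+m)$. There are three possibilities.

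- $C[r]=\mathsf{out}(e')$. Then $C$ is empty and $\ell\approx r\ [\psi]$ is $j$-hard. But this equation was expanded when the rule entered $\mathcal H$.
- $C[r]=\mathsf v(\mathsf u^i(\mathsf{ret}(d,e')))$. The term $d$ is not a variable, since $\sigma$ has no values. Its root then fixes the parity of the result, whereas $2j+m$ takes both parities.
- $C[r]=\mathsf v(\mathsf u^i(\mathsf f(e')))$. Let $k$ be the value of $e'\gamma_0$. From $2i+\max(k,-1)=2j$ we get $k=2(j-i)\ge0$. Then $V_{j,0}\to_{\mathcal H}C[r]\gamma_0\to_{\mathcal R}^*V_{j,0}$, contradicting termination.

Each possibility is contradictory, so there is no proof. ∎

## 7. Applications to Concrete Theories

We use the Davis–Putnam–Robinson–Matiyasevich theorem [Davis 1973]. It states that every recursively enumerable subset of $\mathbb Z^n$ is a projection of the set of integer zeros of a polynomial with integer coefficients. In particular, solvability of such polynomial equations is undecidable.

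A *computable integer theory* has the sorts $\mathsf{int}$ and $\mathsf{bool}$, contains $+,-,\le$, and has only computable operations.

**Proposition 7.1.**

*(a) A computable integer theory is expressive iff multiplication is definable in it. In particular, the standard integer signature of FKN is expressive.*

*(b) A theory containing the integers with $+,-,\le$ is not expressive if its satisfiability problem is decidable.*

*(c) Every theory with finite carriers, such as fixed-width bitvectors, is expressive.*

*(d) The standard integer signature with integer arrays and $\mathsf{size},\mathsf{select},\mathsf{store}$ is not expressive. It becomes expressive with the bounded quantifiers of FKN (§2.2).*

*Proof.* Repeated addition computes multiplication in a ground confluent LCTRS without non-theory sorts. So an expressive theory containing $+,-,\le$ defines multiplication. This gives (b) and one direction of (a).

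For the other direction, the sets $G_{\ell,q}$ are recursively enumerable. With multiplication they are therefore definable, coding booleans by 0 and 1. For (c), every relation is a finite disjunction of conjunctions of equalities with values.

For (d), suppose a constraint $\varphi$ defines the all-zero arrays, a set that a loop can test. Take a satisfying assignment for a sufficiently long zero array. Some index $i$ of this array lies beyond all array values occurring in $\varphi$, and is not the index of any $\mathsf{select}$ or $\mathsf{store}$ in $\varphi$.

Adding 1 at index $i$, in all arrays that have this index, is a bijection on arrays. Apply it to the values of all array variables. By induction on subterms of $\varphi$, array subterms change by this bijection and all other subterms keep their values. So $\varphi$ accepts a non-zero array, a contradiction.

With bounded quantifiers, we can state that $\mathsf{size}(a)=n$ and
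$$\forall i\in\{0,\dots,n-1\}\quad \mathsf{select}(a,i)=\big(c\bmod(1+(i+1)d)\big)-e.$$
By Gödel's $\beta$-lemma every array has such a code $(n,c,d,e)$, and the array is computable from the code. The codes of the tuples in $G_{\ell,q}$ form a recursively enumerable set of integer tuples. Hence $G_{\ell,q}$ is definable. ∎

**Corollary 7.2.** *Fix a computable integer theory and a constructor signature $\mathcal C$. Consider all ground confluent LCTRSs over this theory whose constructor signature is $\mathcal C$, possibly extended by record sorts.*

*(a) $\mathsf{RI}^+$ is complete for all of them iff multiplication is definable and $\mathcal C$ is non-recursive.*

*(b) $\mathsf{RI}$ proves all their guarded inductive theorems iff multiplication is definable and every sort of $\mathcal C$ has one constructor.*

*Proof.* Adding inhabited record sorts creates no recursion, since a cycle through record sorts admits no finite term. So sufficiency follows from Prop. 7.1(a) and Thm. 3.3(3) and (4).

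The conditions on $\mathcal C$ are necessary by Thm. 3.3(5) and (6). For multiplication, apply §6.2 to repeated addition. That construction uses only record sorts and a guarded equation, and adding the unused constructors of $\mathcal C$ does not affect shielding. ∎

**Example 7.3.** The translation in FKN (§3) has non-recursive constructors, and it propagates errors when the $\mathsf{return}$ symbols are the main constructors. Take a terminating, ground confluent translation over the standard integers, or over integer arrays with bounded quantifiers.

Then $\mathsf{RI}^+$ proves every inductive theorem and refutes every other equation. The original nine rules already prove every true guarded equivalence $\mathsf f(\vec x)\approx\mathsf g(\vec x)\ [\varphi]$ whose precondition excludes errors. They also prove every true guarded safety claim $\mathsf{errorfree}(\mathsf f(\vec x))\approx\mathsf{true}\ [\varphi]$. This covers arbitrary nested loops and mutual recursion.

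## 8. Related Work

### 8.1 Rewriting Induction

The closest successor of FKN is the Bounded RI of Hagens and Kop [2026a]. It treats higher-order systems, weakens the ordering requirements, and justifies disproofs under ground confluence. The completeness property studied there, like the flag in FKN, ensures that a disproof transfers to the initial equations. Our question is whether every true equation has a derivation. Lemma generation methods, such as those of FKN and the templates of Hagens and Kop [2026b], find derivations for particular program patterns.

Refutational completeness is classical for implicit induction [Bachmair 1988; Bouhoula and Jacquemard 2008], and Thm. 3.3(1) follows the same idea of tracking a counterexample. Nishida, Nishie and Kojima [2026] observe that Expansion can destroy validity in non-confluent systems. Thm. 3.3(2) shows that $\mathsf{RI}^+$ is incomplete for every system that is not ground confluent. Hetzl and Vierling [2021] prove unprovability results for a different induction mechanism, clause set cycles.

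### 8.2 Program Logics

Expressiveness originates with Cook [1978], and the lemmas (L) adapt the most general formulas of Gorelick [1975]. Apt, Bergstra and Meertens [1979] showed that recursively enumerable intermediate assertions suffice for while programs with recursively enumerable specifications.

For Hoare logic, Bergstra and Tucker [1982] showed that expressiveness is not necessary for completeness. Thm. 3.3(3) shows that its version for terminating programs and existential constraints is necessary for rewriting induction.

## 9. Conclusions and Future Work

We have determined when the soundness theorem of FKN becomes an equivalence. With case analysis, ground confluence suffices for refutation. For proofs, a guarantee for a whole class of systems also requires non-recursive constructors and an expressive theory, and these conditions suffice. An individual system outside these classes may of course still have the proofs one needs.

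The completeness results are relative to the semantic side conditions of the calculus. Diophantine lemmas are unlikely to be useful to an SMT solver, and by Prop. 7.1(b) no decidable theory containing linear integer arithmetic can give the same guarantee.

We have not treated higher-order systems or Bounded RI. The arguments of §§6.1–6.3 use the inference rules only through Lemma 4.1, so they apply to any calculus for which that lemma holds. Establishing a version of it for Bounded RI is a natural next step.
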